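\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\tau_{\rm loc}}
\DeclareMathOperator{\carl}{Carl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{Weighted interpolation with unbounded multiplicities and the control of systems with Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted multiple interpolation in the Hardy space $H^2$ is characterised for arbitrary invertible matrix weights and arbitrary multiplicities $K_n$. The problem is solvable if and only if a scalar Carleson condition holds and certain local matrices of order $K_n^{1+\eps}$ are uniformly bounded. Any $\eps>0$ may be used, whereas order $K_n^{1+o(1)}$ does not suffice. In addition, exact and null controllability are characterised for systems with infinitely many Jordan blocks of any sizes.
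\end{abstract}

{\bf 2020 Subject Classification.} 30E05, 30H10, 47A57, 93B05.

\section{Introduction}

Consider a linear system with scalar input,
\begin{equation}\label{state}
\dot x(t)=Ax(t)+Bu(t),
\end{equation}
where the semigroup generator $A$ has a Riesz basis of generalized eigenvectors. To steer it to a given state one has to prescribe the Laplace transform of $u$, and some of its derivatives, at a sequence of points. This is a weighted multiple interpolation problem in $H^2$.

For simple nodes the problem was solved by McPhail \cite{mcphail}. Jacob, Partington and Pott \cite[Thm.~4.1]{JPP} gave a sufficient Carleson condition for matrix weights and bounded multiplicities, and remarked that no simple Carleson condition seems to characterise solvability. Here we remove the bound on the multiplicities and obtain a condition that is necessary as well as sufficient.

The main theorem is stated in Section \ref{s2}. Section \ref{s3} treats bounded multiplicities, for which it reduces to two scalar conditions, and Section \ref{s4} contains the proof in general. In Section \ref{s5} we show that the size of our test spaces is optimal, and so is the leading constant. Section \ref{s6} returns to (\ref{state}) and extends the controllability criteria of \cite{JP06} and \cite[Thm.~3.2]{JPP} to infinitely many Jordan blocks.

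For background, including Vasyunin's theory of multiple interpolation with standard weights, see \cite{nik}. Related recent work on frames of orbits includes \cite{GP}, based on weighted interpolation without derivatives, and \cite{KM}, on Jordan blocks of bounded size. Our proof borrows several ideas. Multiple nodes are replaced by discs, as in the work on Fock and Bergman spaces in \cite{BHKM,ACHK}. An operator is split into a paraproduct and a local part, as in the $T(1)$ theorem \cite{DJ}. The local part is handled by a multi-scale version of operator norm localization \cite{CTWY}, using random dyadic grids as in \cite{NTV}.

\section{Weighted multiple interpolation}\label{s2}

Let $H^2$ be the Hardy space of the right half-plane $\CC_+$, with $\|f\|^2=\frac1{2\pi}\int|f(iy)|^2dy$. For $z,w\in\CC_+$ put
\[
b_w(s)=\frac{s-w}{s+\bar w},\qquad k_w(s)=\frac{\sqrt{2\re w}}{s+\bar w},\qquad
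\sigma(z,w)=1-|b_w(z)|^2=\frac{4\re z\re w}{|z+\bar w|^2}.
\]
The model space $E_{w,K}=H^2\ominus b_w^KH^2$ consists of the functions $q(s)/(s+\bar w)^K$ with $\deg q<K$, and has the orthonormal basis $(b_w^jk_w)_{0\le j<K}$. Let $P_{w,K}$ be the orthogonal projection onto it. For a measure $\nu$ on $\CC_+$, let $\carl(\nu)$ be the supremum of $\nu(Q)/\ell$ over the squares $Q=\{0<\re z\le \ell,\ |\im z-a|\le \ell/2\}$. By Carleson's embedding theorem, $\carl(\nu)$ is comparable, with absolute constants, both to $\sup_{\|h\|=1}\int|h|^2d\nu$ and to $\sup_z\int|k_z|^2d\nu$.

Take a finite or infinite sequence of distinct points $\lambda_n=x_n+iy_n\in\CC_+$ and multiplicities $K_n\ge1$ with
\begin{equation}\label{blaschke}
\sum_n \frac{K_nx_n}{1+|\lambda_n|^2}<\infty,
\end{equation}
and let $\Theta$ be the corresponding Blaschke product. Given invertible $K_n\times K_n$ matrices $G_n$, we call the problem
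\begin{equation}\label{prob}
G_n\bigl(f(\lambda_n),f'(\lambda_n),\dots,f^{(K_n-1)}(\lambda_n)\bigr)^t=c_n\qquad\text{for all }n
\end{equation}
\emph{solvable} if it has a solution $f\in H^2$ for every $c$ in the $\ell^2$ sum $\bigoplus_n\CC^{K_n}$. For $h$ holomorphic near $\lambda_n$ define
\[
\J_nh=(G_n^{-1})^t\left(\res_{s=\lambda_n}\frac{(s-\lambda_n)^kh(s)}{k!\,\Theta(s)}\right)_{k=0}^{K_n-1}.
\]
In particular, the vector $\J_n1$ is read off from the principal part of $1/\Theta$ at $\lambda_n$. On $H^2$ we write $\J=(\J_n)_n$ and $\J_S=(\J_n)_{n\in S}$. The following is \cite[Thm.~4.4]{JPP}, expressed in terms of residues.

\begin{lemma}[Jacob, Partington and Pott]\label{dual}
Problem (\ref{prob}) is solvable if and only if $\J:H^2\to\bigoplus_n\CC^{K_n}$ is bounded. Then $\|\J\|$ is the least constant $C$ such that there is always a solution with $\|f\|\le C\|c\|$.
\end{lemma}

\begin{proof}
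A finitely supported $c$ has a solution $f$, namely a tail of $\Theta$ times a rational function, and $\res_{\lambda_n}(fh/\Theta)=c_n^t\J_nh$. The least norm of a solution is the distance from $f/\Theta$ to $H^2$ in $L^2$, which is
\[
\sup_{\|h\|=1}\Bigl|\frac1{2\pi}\int\frac{fh}{\Theta}(iy)\,dy\Bigr|=\sup_{\|h\|=1}\Bigl|\sum_nc_n^t\J_nh\Bigr|.
\]
If $\J$ is bounded, weak limits give solutions for general $c$. Conversely, if (\ref{prob}) is solvable, the solution in $H^2\ominus\Theta H^2$ depends boundedly on $c$ by the closed graph theorem.
\end{proof}

Note that
\begin{equation}\label{local}
\J_n=\J_nP_{\lambda_n,K_n}\quad\text{on }H^2,
\end{equation}
and that every invertible map $E_{\lambda_n,K_n}\to\CC^{K_n}$ is the restriction of $\J_n$ for some $G_n$.

Two sufficient conditions for the boundedness of $\J$ are available. For bounded $(K_n)$, the proof of \cite[Thm.~4.1]{JPP} shows that it is enough to have
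\begin{equation}\label{old}
\carl\Bigl(\sum_n x_n\|\J_n\|^2\delta_{\lambda_n}\Bigr)<\infty
\end{equation}
(see Example \ref{ex2} for the form stated there). For arbitrary $(K_n)$, Treil's generalized embedding theorem \cite[\S3.1]{treil} shows that $\sup_z\sum_n\|\J_n\|^2(1-|b_{\lambda_n}(z)|^{2K_n})<\infty$ is enough. Neither is necessary, even when all $K_n=2$ (Example \ref{ex1}).

Put $\kappa=\sup_{z\in\CC_+}\|\J k_z\|$, and define the finite sets of neighbours
\[
\N(m)=\{n:\ \sigma(\lambda_n,\lambda_m)\ge\tfrac14K_m^{-10}\}.
\]

\begin{theorem}\label{main}
Let $0<\eps\le1$, $M_n=\lceil K_n^{1+\eps}\rceil$ and $w_n=K_n^{1+\eps/5}x_n+iy_n$. The following are equivalent.
\begin{itemize}
\item[(a)] Problem (\ref{prob}) is solvable.
\item[(b)] $\tau:=\sup_m\|\J P_{\lambda_m,M_m}\|<\infty$.
\item[(c)] $\nu:=\sum_n\|\J_n1\|^2\delta_{w_n}$ is a Carleson measure, and $\tl:=\sup_m\|\J_{\N(m)}P_{\lambda_m,M_m}\|<\infty$.
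\end{itemize}
The quantities $\|\J\|$, $\tau$ and $\carl(\nu)^{1/2}+\tl$ are comparable, with constants depending only on $\eps$. Moreover, with $C$ absolute and $C_\eps$ depending only on $\eps$,
\begin{equation}\label{quant}
\|\J\|\le C\eps^{-1/2}\tl+C_\eps\kappa .
\end{equation}
\end{theorem}

\begin{remark}
Each operator in the definition of $\tl$ is a finite matrix, whose columns are $(\J_n(b_{\lambda_m}^jk_{\lambda_m}))_{n\in\N(m)}$ for $0\le j<M_m$. One may also replace $\tl$ by $\sup_m\|\J_{\N(m)}\|$, which lies between $\tl$ and $\|\J\|$. Thus (\ref{prob}) is solvable exactly when $\nu$ is a Carleson measure and data supported in a single set $\N(m)$ can be interpolated with a uniform bound.
\end{remark}

The estimates in the next two sections use only (\ref{local}), so they apply to subfamilies of $(\J_n)$. All the quantities involved are the suprema of their values on finite subfamilies. We therefore assume in the proofs that the family is finite.

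\section{Interpolation with bounded multiplicities}\label{s3}

We begin with some facts valid for all multiplicities. Since $\sigma=\cosh^{-2}(d/2)$, where $d$ is the hyperbolic metric,
\begin{equation}\label{tri}
\sigma(z,w)\ge\tfrac14\sigma(z,v)\sigma(v,w).
\end{equation}
Write $z=x+iy$, $d\mu=dx\,dy/(4\pi x^2)$ and $D(w,R)=\{z:\sigma(z,w)\ge1/R\}$. In the coordinate $\zeta=b_w(z)$ we have $d\mu=\pi^{-1}(1-|\zeta|^2)^{-2}dA(\zeta)$, so
\begin{equation}\label{area}
\mu(D(w,R))=R-1,\qquad \int\sigma(z,w)^{3/2}d\mu(z)=2 .
\end{equation}
Up to a unimodular factor, $k_z=\sigma(z,w)^{1/2}\sum_{j\ge0}\bar\zeta^{\,j}b_w^jk_w$. Hence
\begin{equation}\label{proj}
\|P_{w,K}k_z\|^2\le K\sigma(z,w),\qquad\|(I-P_{w,K})k_z\|^2\le e^{-K\sigma(z,w)} .
\end{equation}
Expanding $f\in E_{w,K}$ in the same basis gives
\begin{equation}\label{point}
|f(v)|^2\le\frac{2K\re w}{|v+\bar w|^2}\max(1,|b_w(v)|)^{2K}\|f\|^2\qquad(v\in\CC,\ v\ne-\bar w).
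\end{equation}
Finally, by the Paley--Wiener and Plancherel theorems, for each integer $p\ge1$ there is $C_p>0$ with
\begin{equation}\label{LP}
\int x^{2p+1}|h^{(p)}(z)|^2d\mu(z)=C_p\|h\|^2\qquad(h\in H^2).
\end{equation}

\begin{lemma}
If $X$ is a bounded operator from $H^2$ to a Hilbert space, then
\begin{equation}\label{trace}
\|XP_{w,K}\|^2\le3K\int_{D(w,K+1)}\|Xk_z\|^2d\mu(z).
\end{equation}
If $g$ is holomorphic near the disc $|s-\lambda_n|\le\rho$, which need not lie in $\CC_+$, then
\begin{equation}\label{germ}
\|\J_ng\|^2\le2K_nx_n(1+2x_n/\rho)^{2K_n}\|\J_n\|^2\max_{|s-\lambda_n|=\rho}|g(s)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Insert the factor $\sigma(z,w)\le1$ in the integral in (\ref{trace}). By the expansion of $k_z$, the result is
\[
\sum_{j\ge0}\frac1{j+1}\Bigl(\frac K{K+1}\Bigr)^{j+1}\|X(b_w^jk_w)\|^2\ge\frac1{eK}\|XP_{w,K}\|^2 .
\]
For (\ref{germ}), choose $f\in E_{\lambda_n,K_n}$ so that $g-f$ vanishes to order $K_n$ at $\lambda_n$. Then $\J_ng=\J_nf$. The rational function $f^\#(s)=\overline{f(-\bar s)}$ has its only pole at $\lambda_n$, of order at most $K_n$. Thus $\|f\|^2=|\res_{\lambda_n}ff^\#|=|\res_{\lambda_n}gf^\#|$. Estimate the last residue on the circle $|s-\lambda_n|=\rho$ by (\ref{point}), noting that $|b_{\lambda_n}(-\bar s)|\le1+2x_n/\rho$ there.
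\end{proof}

\begin{lemma}\label{carl}
Let $L_n\ge x_n$, $w_n=L_n+iy_n$ and $O_n=\{s\in\CC:|s-\lambda_n|\le L_n/2\}$. Suppose that the numbers $\gamma_n,\Gamma\ge0$ satisfy
\[
\|\J_ng\|^2\le L_n\gamma_n\max_{O_n}|g|^2,\qquad\sum_n\gamma_n\sigma(z,w_n)^{3/2}\le\Gamma
\]
for all $g$ holomorphic near $O_n$ and all $z\in\CC_+$. Then, with $C$ absolute,
\[
\carl\Bigl(\sum_n\|\J_n1\|^2\delta_{w_n}\Bigr)\le C\bigl(\Gamma+\sup_m\|\J k_{w_m}\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $S(m)=\{n:L_n\le L_m,\ |y_n-y_m|\le2L_m\}$ and $k=k_{w_m}$. For $n\in S(m)$ we have $|k(\lambda_n)|^2\ge1/(4L_m)$ and $\sigma(w_m,w_n)\ge L_n/(2L_m)$. Also $|k-k(\lambda_n)|\le CL_nL_m^{-3/2}$ on $O_n$. Applying the first hypothesis to $k-k(\lambda_n)$ gives
\[
L_m^{-1}\|\J_n1\|^2\le C\|\J_nk\|^2+C\gamma_n(L_n/L_m)^3,
\]
and so $\sum_{n\in S(m)}\|\J_n1\|^2\le CL_m(\|\J k\|^2+\Gamma)$.

Given a Carleson square $Q$ of side $\ell$, select disjoint intervals greedily, in order of decreasing length, from the $[y_n-L_n,y_n+L_n]$ with $w_n\in Q$. Their total length is at most $3\ell$, and each $n$ with $w_n\in Q$ lies in $S(m)$ for a selected $m$. Summing over these $m$ proves the lemma.
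\end{proof}

For bounded multiplicities the local condition becomes scalar. It is of the type found by Luecking \cite{luecking} for embeddings of derivatives.

\begin{theorem}\label{bounded}
Suppose that $K_n\le K$ for all $n$. Then (\ref{prob}) is solvable if and only if
\[
\nu_0:=\sum_n\|\J_n1\|^2\delta_{\lambda_n}\text{ is a Carleson measure},\quad\text{and}\quad
\omega^2:=\sup_{v\in\CC_+}\sum_{n:\,|b_{\lambda_n}(v)|\le1/3}\|\J_n\|^2<\infty .
\]
With constants depending only on $K$,
\[
\|\J\|\asymp\carl(\nu_0)^{1/2}+\omega\asymp\kappa\asymp\sup_m\|\J P_{\lambda_m,K_m}\|,\qquad
\omega\lesssim\sup_m\|\J_{\N(m)}P_{\lambda_m,K_m}\| .
\]
\end{theorem}

\begin{proof}
By (\ref{germ}), the first hypothesis of Lemma \ref{carl} holds with $L_n=x_n$ and $\gamma_n=2K\,25^K\|\J_n\|^2$. Since $\{|b_{\lambda_n}|\le1/3\}=D(\lambda_n,9/8)$, (\ref{tri}) and (\ref{area}) give
\[
\sum_n\gamma_n\sigma(z,\lambda_n)^{3/2}\lesssim\sum_n\|\J_n\|^2\int_{D(\lambda_n,9/8)}\sigma(z,v)^{3/2}d\mu(v)\le2\omega^2 .
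\]
Hence $\carl(\nu_0)\lesssim\omega^2+\sup_m\|\J k_{\lambda_m}\|^2$. By the mean value inequality for $|h'|^2$,
\[
\|\J_nh-h(\lambda_n)\J_n1\|^2\lesssim\gamma_nx_n^3\max_{O_n}|h'|^2\lesssim\gamma_n\int x^3|h'(z)|^2\sigma(z,\lambda_n)^{3/2}d\mu(z).
\]
Summing and using (\ref{LP}), we get $\|\J\|\lesssim\carl(\nu_0)^{1/2}+\omega$.

It remains to bound $\omega$ by the testing constants. Fix $v$ and let $S=\{n:|b_{\lambda_n}(v)|\le1/3\}$. For $n\in S$ we have $D(\lambda_n,K_n+1)\subset D(v,5K+5)$, so (\ref{trace}) gives $\sum_{n\in S}\|\J_n\|^2\lesssim\kappa^2$.

Next choose $m\in S$ with $K_m$ maximal. Then $S\subset\N(m)$, since $|b_{\lambda_m}(\lambda_n)|\le2/3$ for $n\in S$. For such $n$ the map $P_{\lambda_n,K_n}:E_{\lambda_m,K_n}\to E_{\lambda_n,K_n}$ is bijective, because a nonzero polynomial of degree less than $K_n$ has no zero of order $K_n$. Its inverse is bounded in terms of $K$ alone: translate and dilate so that $\lambda_m=1$, and use compactness. Therefore $\|\J_n\|\lesssim\|\J_nP_{\lambda_m,K_m}\|$. Passing to Hilbert--Schmidt norms, $\sum_{n\in S}\|\J_n\|^2\lesssim K\|\J_SP_{\lambda_m,K_m}\|^2$.
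\end{proof}

\begin{example}\label{ex1}
Let $K_n=2$, and let $(\lambda_n)$ be a hyperbolically separated Blaschke sequence for which $\sum x_n\delta_{\lambda_n}$ is not a Carleson measure. Choose the weights so that $\J_nh=(a_nx_n^{1/2}h(\lambda_n),\,x_n^{3/2}h'(\lambda_n))$, where $0<a_n\le1$. Then $\|\J_n\|\asymp1$, and both sufficient conditions of Section \ref{s2} fail. By Theorem \ref{bounded} the problem is solvable for $a_n=2^{-n}$, though not for $a_n=1$.
\end{example}

\begin{example}\label{ex2}
In the arXiv version of \cite[Thm.~4.1]{JPP}, condition (\ref{old}) is stated with $\|\J_n\|$ replaced by $\beta_n^{-1}\|\diag(x_n^{k+1/2}/k!)\,G_n^{-1}\|$, where $\beta_n=\prod_{l\ne n}|b_{\lambda_l}(\lambda_n)|^{K_l}$. This replacement is not valid in general. Take double nodes at $\lambda=1+4^ji$ and $\lambda'=\lambda+2^{-j}i$ for $j\ge1$, so that $\beta_n\asymp4^{-j}$, and let $G_n=\beta_n^{-1}I$. The resulting measure is $\sum\delta_{\lambda_n}$, a Carleson measure. However, data of norm one can require $f(\lambda)=\beta_n$ and $f'(\lambda)=f(\lambda')=f'(\lambda')=0$. The divided difference $f[\lambda,\lambda,\lambda',\lambda']$ then has modulus $2\beta_n8^j$, which forces $\|f\|\gtrsim2^j$. So this problem is not solvable.
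\end{example}

\section{Interpolation with unbounded multiplicities}\label{s4}

We first treat operators that are exactly supported on hyperbolic discs. No relation between the centres or radii is assumed.

\begin{lemma}\label{loc}
For $0<\theta\le1$ there is $R_*(\theta)$ with the following property. Let $A_n$ be finitely many bounded operators from $L^2(\mu)$ to Hilbert spaces, with $A_nF=A_n(1_{D(\lambda_n,R_n)}F)$ and $R_n\ge R_*(\theta)$. Suppose that, for every $m$,
\[
\sum_{n:\,R_n\le R_m^4}\|A_nF\|^2\le\alpha^2\|F\|^2\quad\text{whenever $F$ is supported in }D(\lambda_m,R_m^{1+\theta}).
\]
Then $\sum_n\|A_nF\|^2\le C\theta^{-1}\alpha^2\|F\|^2$ for all $F\in L^2(\mu)$, with $C$ absolute.
\end{lemma}

\begin{proof}
We use the coordinates $(u,y)$, where $u=\log_2x$. Put $a_n=\log_2(4R_nx_n)$ and $U_n=[\log_2(x_n/(4R_n)),a_n]$. From
\begin{equation}\label{inv}
\frac1{\sigma(z,\lambda_n)}=\frac{(x+x_n)^2+(y-y_n)^2}{4xx_n}
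\end{equation}
we see that $u\in U_n$ and $|y-y_n|\le2^{(a_n+u)/2}$ on $D(\lambda_n,R_n)$. Let $t_n$ be the largest power of $4$ not exceeding $\frac\theta{16}\log_2R_n$; it is large if $R_*$ is. Then $|U_n|\le Ct_n/\theta$, and $t_n\le t_m$ implies $R_n\le R_m^4$.

A \emph{layer} is an interval $H=(e_H-|H|,e_H]$, where $|H|\le\max_mt_m$ is a power of $4$ and $e_H\in|H|\mathbb Z$. Two layers are nested or disjoint. Call $H$ \emph{relevant} for $n$ if it meets $U_n$ and $|H|\ge t_n$, and put
\[
j(n,H)=\lceil(a_n+e_H)/2\rceil+|H| .
\]
Shift the dyadic grid on the $y$-axis by a random amount, uniform in $[0,2^{j_0})$, where the integer $j_0$ exceeds all the relevant $j(n,H)$. Call $n$ \emph{good} if, for each relevant $H$, the interval $|y-y_n|\le2^{(a_n+e_H)/2}$ lies in one grid interval of length $2^{j(n,H)}$. For a given $H$ this fails with probability at most $2^{1-|H|}$, and there are at most $C/\theta$ relevant layers of each length. So for large $R_*$ each $n$ is good with probability at least $1/2$. By averaging, it is enough to fix the grid and bound the sum over good $n$.

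For each $m$ and each layer $H$ of length $t_m$ meeting $U_m$, form the \emph{tile} $S=H\times Y$, where $Y$ is the grid interval of length $2^{j(m,H)+4|H|}$ containing $y_m$. On $S$, both $x/x_m$ and $x_m/x$ are at most $4R_m2^{t_m}$, and $(y-y_m)^2\le2^{a_m+u+2+11t_m}$. By (\ref{inv}),
\[
S\subset D(\lambda_m,8R_m2^{11t_m})\subset D(\lambda_m,R_m^{1+\theta}).
\]
Define $q(S)=(\log_2|Y|-e_H)/|H|$. As $-t_m<a_m-e_H\le|U_m|$, we have $4\le q(S)\le C/\theta$. Among the tiles with a given layer we keep only the maximal ones, each counted once. These are disjoint.

Say that a tile $H\times Y$ \emph{serves} $n$ if $H$ is relevant for $n$, $y_n\in Y$ and $\log_2|Y|\ge j(n,H)$. For good $n$, such a tile contains all points of $D(\lambda_n,R_n)$ with $u\in H$. Every relevant layer of length $t_n$ carries a tile serving $n$. For good $n$, let $\T_n$ consist of the tiles serving $n$ whose layers are maximal among the layers of such tiles. The tiles in $\T_n$ have disjoint layers and cover $D(\lambda_n,R_n)$. With $\T=\bigcup_n\T_n$, we claim that
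\begin{equation}\label{weights}
\sum_{S\in\T_n}q(S)^{-1/2}\le C\theta^{-1/2},\qquad\sum_{S\in\T}q(S)^{1/2}1_S\le C\theta^{-1/2}.
\end{equation}

In the first sum, at most two tiles have $H\not\subset U_n$. The others satisfy $q(S)|H|\ge j(n,H)-e_H\ge(a_n-u)/2$ for all $u\in H$. Averaging over $H$ gives $q(S)^{-1/2}\le(2/t_n)^{1/2}\int_H(a_n-u)^{-1/2}du$. These terms add up to at most $C(|U_n|/t_n)^{1/2}$, as required.

For the second sum, let $S=H\times Y\in\T_n$ meet a different tile $S'=H'\times Y'$ with $|H'|\ge|H|$. Then $H\subsetneq H'$, so $|H'|\ge4|H|$ and $S'$ does not serve $n$. Now $H'$ is relevant for $n$, and $j(n,H')\le j(n,H)+2|H'|$. If we had $\log_2|Y'|\ge\log_2|Y|+2|H'|$, then $Y'\supset Y$ and $S'$ would serve $n$. So the opposite inequality holds. Since $e_{H'}\ge e_H$, it gives $q(S')\le q(S)/4+2$, and since $q(S')\ge4$ we get $q(S')\le q(S)/2$. Thus the values of $q$ on the tiles of $\T$ containing a given point decrease geometrically from at most $C/\theta$. This proves (\ref{weights}).

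If a tile $S$ comes from the index $m$ and serves $n$, then $R_n\le R_m^4$. So the Cauchy--Schwarz inequality, the hypothesis and (\ref{weights}) yield
\[
\sum_{n\text{ good}}\|A_nF\|^2\le C\theta^{-1/2}\sum_{S\in\T}q(S)^{1/2}\sum_{n:\,S\in\T_n}\|A_n(1_SF)\|^2\le C\theta^{-1}\alpha^2\|F\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\lesssim$ allows constants depending only on $\eps$. We have $\tl\le\tau\le\|\J\|$ and $\kappa\le\|\J\|$. By Lemma \ref{dual}, it therefore suffices to prove (\ref{quant}) and
\begin{equation}\label{goal}
\|\J\|\lesssim\tl+\carl(\nu)^{1/2},\qquad\|\J\|\lesssim\tau,\qquad\carl(\nu)\lesssim\kappa^2 .
\end{equation}
Put $\theta=\eps/5$ and $p=\lceil24/\theta\rceil$. A threshold $K_*=K_*(\eps)$, with $K_*\ge R_*(\theta)$ and $K_*^\theta\ge4(p+1)$, will be fixed at the end. We may treat the subfamilies with $K_n<K_*$ and $K_n\ge K_*$ separately. For the first, $\carl(\nu)\le\carl(\nu_0)\le K_*^2\carl(\nu)$, and all four estimates follow from Theorem \ref{bounded}. So assume that $K_n\ge K_*$ for all $n$. The constants below do not depend on $K_*$.

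\emph{Step 1: functions that vary slowly near $\lambda_n$.}
Let $L_n=K_n^{1+\theta}x_n=\re w_n$, let $O_n$ be as in Lemma \ref{carl}, and put $\Delta_n=D(\lambda_n,K_n^{1+4\theta})$. Define
\[
\gamma_n=\int_{\Delta_n}\|\J_nk_v\|^2\sigma(v,w_n)^{3/2}d\mu(v),\qquad
\kappa_0^2=\sup_v\sum_{n:\,v\in\Delta_n}\|\J_nk_v\|^2\le\kappa^2 .
\]
By (\ref{tri}) and (\ref{area}),
\begin{equation}\label{sum}
\sum_n\gamma_n\sigma(z,w_n)^{3/2}\le16\kappa_0^2\qquad(z\in\CC_+).
\end{equation}
Since $\sigma(\lambda_n,w_n)\ge K_n^{-1-\theta}$, the disc $\Delta_n$ contains both $D(w_n,p+1)$ and $D(\lambda_n,K_n+1)$. On the latter, $\sigma(v,w_n)\ge K_n^{-3}/8$. So (\ref{trace}) gives
\begin{equation}\label{crude}
\|\J_nP_{w_n,p}\|^2\lesssim\gamma_n,\qquad\|\J_n\|^2\lesssim K_n^6\gamma_n .
\end{equation}
We claim that, for $g$ holomorphic near $O_n$,
\begin{equation}\label{smooth}
\|\J_ng\|^2\lesssim L_n\gamma_n\max_{O_n}|g|^2 .
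\end{equation}
Suppose that $|g|\le1$ on $O_n$. Let $q(s)=\sum_{j<p}q_j(s-\lambda_n)^j$ be the Taylor polynomial of $(s+\bar w_n)^pg(s)$, so that $|q_j|\lesssim L_n^{p-j}$. Put $f=q/(s+\bar w_n)^p\in E_{w_n,p}$. On the imaginary axis $|f(s)|\lesssim L_n/|s+\bar w_n|$. Hence $\|f\|^2\lesssim L_n$, and $\|\J_nf\|^2\lesssim L_n\gamma_n$ by (\ref{crude}).

On $O_n$ we have $|g-f|\lesssim1$, and $g-f$ vanishes to order $p$ at $\lambda_n$. By the Schwarz lemma, $|g-f|\lesssim K_n^{-p\theta}$ on the circle $|s-\lambda_n|=K_nx_n$. Now (\ref{germ}) and (\ref{crude}) give $\|\J_n(g-f)\|^2\lesssim K_nx_nK_n^{6-2p\theta}\gamma_n\le L_n\gamma_n$, proving (\ref{smooth}). By Lemma \ref{carl},
\begin{equation}\label{nu}
\carl(\nu)^{1/2}\lesssim\kappa_0+\sup_m\|\J k_{w_m}\|\le2\kappa .
\end{equation}

\emph{Step 2: the tails.}
Let $\psi_z(s)=c_px^{p+1/2}(s+\bar z)^{-p-1}$ and $Vh(z)=\langle h,\psi_z\rangle$. This is a constant multiple of $x^{p+1/2}h^{(p)}(z)$, so by (\ref{LP}) we can choose $c_p$ to make $V:H^2\to L^2(\mu)$ an isometry. Put
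\[
R_n=K_n^{1+2\theta},\qquad\Omega_n=\{z\in D(\lambda_n,R_n):x\le L_n\},\qquad
r_n(z)=1_{\CC_+\setminus\Omega_n}(z)\,\J_n\psi_z-\psi_z(w_n)\J_n1 .
\]
We claim that
\begin{equation}\label{tail}
\|r_n(z)\|^2\lesssim\gamma_n\sigma(z,w_n)^3\qquad(z\in\CC_+).
\end{equation}

First let $x>L_n$. For $v$ in the convex hull of $O_n\cup\{w_n\}$ we have $|v+\bar z|\ge L_n/2$ and $|v-w_n|\le3L_n/2$, so $|w_n+\bar z|\le4|v+\bar z|$. Integrating $\psi_z'$, we get
\[
\max_{O_n}|\psi_z-\psi_z(w_n)|\lesssim\frac{L_nx^{3/2}}{|w_n+\bar z|^3}\lesssim L_n^{-1/2}\sigma(z,w_n)^{3/2},
\]
and (\ref{tail}) follows from (\ref{smooth}).

If $x\le L_n$, then $|\psi_z(w_n)|\lesssim x^{5/2}|w_n+\bar z|^{-3}$ obeys the same bound, so (\ref{smooth}) controls $\psi_z(w_n)\J_n1$. It remains to estimate $\J_n\psi_z$ when $x\le L_n$ and $\sigma:=\sigma(z,\lambda_n)<K_n^{-1-2\theta}$. Put $d=|z+\bar\lambda_n|$ and $\rho=\frac12\min(d,d^2/(K_nx_n))$. For $|v-z|\le\rho$ we have $|v+\bar\lambda_n|\ge d/2$ and
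\[
|b_{\lambda_n}(v)|^2=1-\frac{4x_n\re v}{|v+\bar\lambda_n|^2}\le1+\frac8{K_n}.
\]
By (\ref{point}), a unit vector $f\in E_{\lambda_n,K_n}$ satisfies $|f|^2\lesssim K_nx_n/d^2$ on this disc. Cauchy's estimate gives $|\langle f,\psi_z\rangle|^2\lesssim K_n\sigma(x/\rho)^{2p}$. Here $K_n\sigma\le1$ and
\[
(x/\rho)^2=\max\bigl(\sigma x/x_n,\ K_n^2\sigma^2/4\bigr)\le K_n^{1+\theta}\sigma\le\sigma^{\theta/2}.
\]
Thus $\|P_{\lambda_n,K_n}\psi_z\|^2\lesssim\sigma^{12}$, and (\ref{crude}) gives $\|\J_n\psi_z\|^2\lesssim\gamma_n\sigma^6$. Since $\sigma(z,w_n)\ge\frac14\sigma K_n^{-1-\theta}\ge\frac14\sigma^2$, this proves (\ref{tail}).

For $F\in L^2(\mu)$ set $A_nF=\J_nV^*(1_{\Omega_n}F)$, and let $\mathcal A=(A_n)_n$. As $V^*F=\int F(z)\psi_z\,d\mu(z)$ weakly,
\[
\J_nV^*F=A_nF+(V^*F)(w_n)\,\J_n1+\int Fr_n\,d\mu .
\]
By (\ref{tail}), (\ref{area}) and the Cauchy--Schwarz inequality, the last term has squared norm $\lesssim\gamma_n\int|F(z)|^2\sigma(z,w_n)^{3/2}d\mu(z)$. Summing by (\ref{sum}), and applying Carleson's theorem to the middle term, we obtain
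\begin{equation}\label{error}
\|\J V^*-\mathcal A\|\lesssim\carl(\nu)^{1/2}+\kappa_0 .
\end{equation}

\emph{Step 3: the test spaces.}
Write $Q_m=P_{\lambda_m,M_m}$. For $z\in\Delta_m$ and $|v-z|\le x/2$ we have $M_m\sigma(v,\lambda_m)\ge\frac29M_m\sigma(z,\lambda_m)\ge K_m^\theta/5$. By (\ref{proj}), a unit vector $f\perp E_{\lambda_m,M_m}$ then satisfies $x|f(v)|^2\le\exp(-K_m^\theta/5)$. Cauchy's estimate gives $\|(I-Q_m)\psi_z\|^2\lesssim\exp(-K_m^\theta/5)$. Since $\mu(\Delta_m)\le K_m^2$, there is a number $\eta$, depending only on $\eps$ and $K_*$ and tending to $0$ as $K_*\to\infty$, such that
\begin{equation}\label{eta}
\|(I-Q_m)V^*(1_{\Delta_m}F)\|\le\eta\|F\|,\qquad\|(I-Q_m)k_z\|\le\eta\quad(z\in\Delta_m).
\end{equation}

If $\Delta_n$ meets $\Delta_m$ and $K_n\le K_m^4$, then $\sigma(\lambda_n,\lambda_m)\ge\frac14K_n^{-2}K_m^{-2}$ by (\ref{tri}), so $n\in\N(m)$. In the sum defining $\kappa_0$, apply this to an index $m$ of largest multiplicity. Together with (\ref{eta}) and $w_m\in\Delta_m$, this gives
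\begin{equation}\label{k0}
\kappa_0\le\tl+\eta\|\J\|,\qquad\sup_m\|\J k_{w_m}\|\le\tau+\eta\|\J\| .
\end{equation}
Since $\Omega_n\subset D(\lambda_n,R_n^{1+\theta})\subset\Delta_n$, the same observation and (\ref{eta}) show that $(A_n)$ satisfies the hypothesis of Lemma \ref{loc} with $\alpha=\tl+\eta\|\J\|+\|\J V^*-\mathcal A\|$. By that lemma and (\ref{error}),
\[
\|\J\|=\|\J V^*\|\le C\eps^{-1/2}(\tl+\eta\|\J\|)+C_\eps\bigl(\carl(\nu)^{1/2}+\kappa_0\bigr).
\]
The family is finite, so $\|\J\|<\infty$. We now fix $K_*$ so large that the multiples of $\eta\|\J\|$ arising here and from (\ref{k0}) can be absorbed on the left. The first estimate in (\ref{goal}) follows from (\ref{k0}), and the second from (\ref{nu}) and (\ref{k0}). The third estimate and (\ref{quant}) follow from (\ref{nu}) and $\kappa_0\le\kappa$.
\end{proof}

\section{Sharpness of the testing condition}\label{s5}

In view of Theorem \ref{bounded}, one might expect that it is enough to test on the spaces $E_{\lambda_m,K_m}$ and on reproducing kernels. This is false, and we can say exactly how far the spaces must be enlarged.

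\begin{theorem}\label{sharp}
Let $\varphi:\NN\to\NN$ satisfy $\varphi(K)\ge K$. The conditions
\[
\kappa<\infty\qquad\text{and}\qquad\sup_m\|\J P_{\lambda_m,\varphi(K_m)}\|<\infty
\]
together imply solvability for every problem (\ref{prob}) if and only if
\[
\liminf_{K\to\infty}\frac{\log\varphi(K)}{\log K}>1 .
\]
Moreover, the order of the factor $\eps^{-1/2}$ in (\ref{quant}) is best possible, even with $\tau$ in place of $\tl$.
\end{theorem}

\begin{lemma}\label{block}
For large $K$ and any $M\ge K$ there is a finite problem (\ref{prob}), with all $K_n=K$, such that
\[
\|\J\|^2\ge c\log K,\qquad\kappa\le C,\qquad\sup_m\|\J P_{\lambda_m,M}\|^2\le C\bigl(\log(M/K)+\log\log K\bigr).
\]
Here $c,C>0$ are absolute.
\end{lemma}

\begin{proof}
Invertible maps $E_{\lambda_n,K}\to\CC^K$ are dense, so it suffices to find scalar functionals $\J_n$ satisfying (\ref{local}) and these bounds. Let $N$ be the largest integer with $N^22^N\le K$. Put $X=\{0,\dots,2^N-1\}$ and $\lambda_n=1+in$ for $n\in X$. For $1\le j\le N$, let $\mathcal D_j$ be the partition of $X$ into blocks $I$ of $2^j$ consecutive integers. For $I\in\mathcal D_j$ put $z_I=\xi_j+i\min I$, where $\xi_j=2^{2j-N}$. With $I$ ranging over all these blocks, define
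\[
Wh=(\langle h,k_{z_I}\rangle)_I,\qquad Za=\sum_Ia_I|I|^{-1/2}1_I\in\ell^2(X).
\]
The map $Z$ is isometric on each level $\ell^2(\mathcal D_j)$, so $\|Z\|^2\le N$. Comparing a sum with an integral gives
\[
\sum_{I\in\mathcal D_j}|\langle k_z,k_{z_I}\rangle|^2=\sum_{I\in\mathcal D_j}\sigma(z,z_I)\le4\min(x/\xi_j,\xi_j/x)+4\pi2^{j-N}.
\]
The square roots of the right-hand sides have bounded sum over $j$. Hence $\|ZWk_z\|\le C$, and $\|W\|\le C$ by Carleson's theorem. On the other hand $\re\langle k_z,k_w\rangle>0$ for all $z,w$, so
\[
\|(ZW)^*1_X\|^2=\Bigl\|\sum_I|I|^{1/2}k_{z_I}\Bigr\|^2\ge\sum_I|I|=N2^N .
\]
Thus $\|ZW\|^2\ge N$.

Fix $m\in X$ and put $R=N^2M2^{-N}$, so that $1\le R\le8N^4M/K$. Call $I$ \emph{far} if $|m-\min I|>R|I|$, and \emph{near} otherwise. Let $h\in E_{\lambda_m,M}$ be a unit vector and $a=Wh$. By (\ref{proj}),
\[
\sum_{I\text{ far}}|a_I|^2\le\sum_{I\text{ far}}\frac{4M2^{-N}|I|^2}{|m-\min I|^2}\le\frac{CNM2^{-N}}R=\frac CN .
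\]
So the far blocks contribute at most $C$ to $\|Za\|$. Let $f_j$ be the contribution of the near blocks in $\mathcal D_j$, of which there are at most $3R$. For $j\le l$ we have $\|f_j\|_1\le(3R2^j)^{1/2}\|f_j\|$ and $\|f_l\|_\infty\le2^{-l/2}\|f_l\|$. Therefore
\[
|\langle f_j,f_l\rangle|\le\min\bigl(1,(3R2^{j-l})^{1/2}\bigr)\|f_j\|\|f_l\| .
\]
Schur's test gives $\|\sum_jf_j\|^2\le C\log(3R)\|a\|^2$. Hence $\|ZWP_{\lambda_m,M}\|^2\le C\log(3R)$.

So $ZW$ satisfies all three bounds. Define $\J_nh=(ZWP_{\lambda_n,K}h)(n)$. For $n\in I$ we have $\sigma(\lambda_n,z_I)\ge\frac452^{-N}$, and (\ref{proj}) gives $\|\J-ZW\|^2\le2^NN^2e^{-4N^2/5}\le1$ for large $N$. Thus $\J$ satisfies the bounds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If the lower limit exceeds $1$, then $\varphi(K)\ge\lceil K^{1+\eps}\rceil$ for some $\eps>0$ and all large $K$. Apply Theorem \ref{main} to the subfamily with these multiplicities and Theorem \ref{bounded} to the rest.

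Otherwise the lower limit equals $1$. After rescaling the weights, Lemma \ref{block} gives finite families $\J^{(j)}$, $j\ge1$, with $\|\J^{(j)}\|\ge j$ and with both testing constants at most $2^{-j}$. Translate these families vertically, one after another. Vertical translations are unitary on $H^2$ and tend weakly to zero, while the operators and projections concerned have finite rank. So we can arrange that the nodes are distinct, that (\ref{blaschke}) holds, and that $\|\J^{(j)}P_{\lambda_m,\varphi(K_m)}\|\le2^{-j}$ for the nodes $\lambda_m$ of all the other families too. By the observation after (\ref{local}), the union of the families comes from a problem (\ref{prob}). Both its testing constants are at most $1$, but $\J$ is unbounded.

Finally, suppose that $\|\J\|\le C'\tau+C''\kappa$ holds for all problems, with $\eps$ fixed. Apply Lemma \ref{block} with $M=\lceil K^{1+\eps}\rceil$, divide by $(\log K)^{1/2}$ and let $K\to\infty$. This gives $C'\ge c\eps^{-1/2}$.
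\end{proof}

\begin{remark}
We have not determined the best dependence on $\eps$ of the second constant $C_\eps$ in (\ref{quant}).
\end{remark}

\section{Controllability with infinitely many Jordan blocks}\label{s6}

The weights arising from (\ref{state}) have a Toeplitz structure, and for them a single Carleson condition suffices. Let $A$ generate an exponentially stable semigroup and have a Riesz basis $(\phi_{n,k})$, $1\le k\le K_n$, with $A\phi_{n,k}=-\lambda_n\phi_{n,k}+\phi_{n,k-1}$ and $\phi_{n,0}=0$. On the $n$th block $A$ acts as $-\Lambda_n$, where $\Lambda_n=\lambda_nI-N_n$ and $N_n$ has ones on the superdiagonal and zeros elsewhere. Let $B$, possibly unbounded, have coefficient vectors $\mathbf b_n=(b_{n,k})_k$. An input $u\in L^2(0,\infty)$ with Laplace transform $\hat u$ produces the coefficients
\[
\int_0^\infty e^{-t\Lambda_n}\mathbf b_nu(t)\,dt=\hat u(\Lambda_n)\mathbf b_n .
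\]
As in \cite{JPP}, the system is \emph{null-controllable in time $t_0>0$} if every sequence $(e^{-t_0\Lambda_n}c_n)$ with $c\in\bigoplus_n\CC^{K_n}$ is attained. It is \emph{exactly controllable} if this holds with $t_0=0$. In either case all finitely supported sequences are attained. This forces the $\lambda_n$ to be distinct, $b_{n,K_n}\ne0$, and (\ref{blaschke}), so we assume these conditions.

\begin{theorem}
Let $p_n(s)=\sum_{k=1}^{K_n}b_{n,k}(\lambda_n-s)^{K_n-k}$ and
\[
v_n=\left(\res_{s=\lambda_n}\frac{(\lambda_n-s)^{K_n-k}e^{-t_0s}}{p_n(s)\Theta(s)}\right)_{k=1}^{K_n}.
\]
The system is exactly controllable (for $t_0=0$), or null-controllable in time $t_0$ (for $t_0>0$), if and only if $\sum_n\|v_n\|^2\delta_{\lambda_n}$ is a Carleson measure.
\end{theorem}

\begin{proof}
We must solve $e^{t_0\Lambda_n}f(\Lambda_n)\mathbf b_n=c_n$, a problem of the form (\ref{prob}). It says that $c_{n,k}$ is the coefficient of $(\lambda_n-s)^{K_n-k}$ in $e^{t_0s}p_n(s)f(s)$. Since $c_n^t\J_nh=\res_{\lambda_n}(fh/\Theta)$, the vector $\J_nh$ is given by the formula for $v_n$ with an extra factor $h(s)$. It follows that $\J_n((\lambda_n-s)h)=N_n^t\J_nh$, and so $\J_nh=h(\Lambda_n^t)v_n$.

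By stability, $\|e^{-t\Lambda_n}\|\le C_0e^{-2\alpha t}$ for some $C_0,\alpha>0$ independent of $n$. In particular $x_n\ge2\alpha$. Thus $\|\bar z+\Lambda_n^t\|\le|\bar z+\lambda_n|+1\lesssim|\bar z+\lambda_n|$, and hence $\|v_n\|\,|k_z(\lambda_n)|\lesssim\|\J_nk_z\|$ for $z\in\CC_+$. With Lemma \ref{dual}, this proves necessity.

For sufficiency, note that $\|(s-\Lambda_n)^{-1}\|$ depends only on $|s-\lambda_n|$, because $N_n$ is unitarily equivalent to its unimodular multiples. This norm is at most $C_0/\alpha$ at $s=\alpha+iy_n$, and at most $1$ when $|s-\lambda_n|=2$. Cauchy's formula on the circle $|s-\lambda_n|=\min(2,x_n-\alpha)$ gives $\|\J_nh\|\lesssim\|v_n\|\,|h(s_n)|$ for some $s_n$ on that circle. If a Carleson square of side $\ell$ contains $s_n$, then $\ell\ge\alpha$, and $\lambda_n$ lies in the square of side $\ell+4$ with the same base centre. So the Carleson constant of $\sum\|v_n\|^2\delta_{s_n}$ is at most $1+4/\alpha$ times that of $\sum\|v_n\|^2\delta_{\lambda_n}$, whatever $h$ is. Hence $\J$ is bounded.
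\end{proof}

\end{document}
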